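\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Poincar\'e and Sobolev inequalities without loss on domain]
{Poincar\'e and Sobolev inequalities for differential forms on Heisenberg balls, without loss on domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
We find all degrees and all exponents $1\le p,q\le\infty$ for which Rumin forms on a Heisenberg ball satisfy Poincar\'e and Sobolev inequalities with no loss on domain. On the Kor\'anyi ball, and on every bounded smooth domain, the range is that of the interior inequalities, endpoints included. On the Carnot--Carath\'eodory ball, each inequality has one exceptional degree, where the range is strictly smaller. This answers a question of Baldi, Franchi and Pansu.

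\section{Introduction}

\subsection{Sobolev and Poincar\'e inequalities on a domain}

On a ball of $\R^N$, a closed form in $L^p$, $1<p<N$, has a primitive in $L^{Np/(N-p)}$ on the same ball \cite{IL}, and there is a version for compactly supported forms \cite{MMM}. We study these statements in the Heisenberg group $\He$, for Rumin's complex $(E_0^\bullet,d_c)$. Put $Q=2n+2$ and let $\kappa_h$ be the order of $d_c:E_0^{h-1}\to E_0^h$. Thus $\kappa_{n+1}=2$, and $\kappa_h=1$ otherwise.

Let $D\subset\He$ be bounded and open, $1\le h\le 2n+1$ and $1\le p,q\le\infty$. We say that \emph{Poincar\'e$_{p,q}(h)$ holds on $D$} if every exact $\omega\in L^p(D,E_0^h)$ can be written $\omega=d_c\phi$ on $D$, with
\[
\|\phi\|_{L^q(D)}\le C\|\omega\|_{L^p(D)}
\]
and $C$ independent of $\omega$. We say that \emph{Sobolev$_{p,q}(h)$ holds on $D$} if every $\omega\in L^p(D,E_0^h)$ which has a compactly supported primitive in $D$ has one that satisfies this estimate. Primitives are understood in the sense of distributions. On a ball, the assumption on $\omega$ just means that it is closed (for Sobolev's inequality: closed, compactly supported, and of integral zero if $h=2n+1$).

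Call $(h,p,q)$ \emph{admissible} if
\[
\frac1p-\frac1q\le\frac{\kappa_h}Q,\qquad
(h,p,q)\ne(1,Q,\infty),\qquad (h,p,q)\ne\Big(2n+1,1,\frac Q{Q-1}\Big).
\]

\subsection{Interior inequalities}

Baldi, Franchi and Pansu \cite{BFP1} proved \emph{interior} inequalities for admissible triples with $1<p\le q<\infty$. In these, the primitive is obtained on a smaller ball or, in the compactly supported case, on a larger one. They later reached the endpoints $p=1$ \cite{BFP2} and $q=\infty$ \cite{BFP3,BFP4}, with the same loss. For other Carnot groups, see \cite{BFP5,BR}.

Question 1 of \cite{BFP1} asks whether the loss on domain can be removed. Two kinds of balls occur in that paper, Kor\'anyi balls and Carnot--Carath\'eodory balls. For $h=1$ the positive answer is classical \cite{J,FLW,MM}, and top degree is dual to it. To our knowledge, the question has remained open in degrees $2\le h\le 2n$.

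\subsection{Results}

The answer depends on the ball.

\begin{theorem}\label{smooth}
Let $D\subset\He$ be a bounded domain with smooth boundary, for instance a Kor\'anyi ball. Each of Poincar\'e$_{p,q}(h)$ and Sobolev$_{p,q}(h)$ holds on $D$ if and only if $(h,p,q)$ is admissible.
\end{theorem}

Nothing is assumed about the topology of $D$ or the characteristic points of $\partial D$. In the next statement $p'$ is the conjugate exponent and $s^+=\max(s,0)$.

\begin{theorem}\label{cc}
Let $D\subset\He$ be a Carnot--Carath\'eodory ball.
\begin{itemize}
\item[i)] If $h\ne2n$, Poincar\'e$_{p,q}(h)$ holds on $D$ if and only if $(h,p,q)$ is admissible.
\item[ii)] Poincar\'e$_{p,q}(2n)$ holds on $D$ if and only if $(n,p,q)\ne(1,1,2)$ and
\begin{equation}\label{range}
(2n+1)\Big(\frac1p-\frac1q\Big)\le\kappa_{2n}-1+\Big(\frac12-\frac n{p'}\Big)^+.
\end{equation}
In particular, it fails whenever $\frac1p-\frac1q=\frac{\kappa_{2n}}Q$.
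\item[iii)] Sobolev$_{p,q}(h)$ holds on $D$ if and only if Poincar\'e$_{q',p'}(2n+2-h)$ does. Its exceptional degree is therefore $h=2$.
\end{itemize}
\end{theorem}

For example, closed $2$-forms in $L^2$ have bounded primitives on the Kor\'anyi ball of $\mathbb H^1$, whereas the best exponent on the Carnot--Carath\'eodory ball is $q=6$. If $n\ge2$ and $p\ge\frac{2n}{2n-1}$, condition \eqref{range} reads $q\le p$, so that no integrability is gained.

The main tool is an extension theorem. It also gives the full gain of derivatives up to the boundary.

\begin{theorem}\label{extension}
Let $D$ be a bounded smooth domain and $h\ge1$, or a Carnot--Carath\'eodory ball and $1\le h\ne2n$. There is a linear operator, bounded in $L^p$ for all $1\le p\le\infty$, which extends exact Rumin $h$-forms on $D$ to closed forms on $\He$ supported in a fixed ball. If $1<p<\infty$, exact forms in $L^p(D,E_0^h)$ have primitives in the Folland--Stein space $W^{\kappa_h,p}(D)$, given by a bounded linear operator.
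\end{theorem}

\subsection{Questions}
We leave two problems open.
\begin{itemize}
\item[1.] Which metric property of a domain is equivalent to the extension property in all degrees?
\item[2.] Which degrees are exceptional for Carnot--Carath\'eodory balls in other Carnot groups?
\end{itemize}

\section{Scheme of proof}

\subsection{Crossing the boundary}
In Euclidean space, closed forms can be extended from Lipschitz domains, see \cite{HLZ,GS,L}. The simplest method is to pull back by a reflection. In $\He$ a reflection is in general not a contact map, and it does not act on Rumin forms in $L^p$.

We lift a Rumin form to de Rham's complex, pull it back by a family of maps which send points near $D$ into $D$, average, and project back. Lifting and projecting cost derivatives. The average has a smooth kernel, so these derivatives only cost powers of the scale, and the powers cancel because $E_0^h$ has a single weight. Once a form is extended, the interior inequalities apply to it.

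Averaging pull-backs goes back to de Rham, and a variable scale is used in \cite{CW}. Our inward direction is horizontal or vertical according to the scale, as in the study of smooth domains of step two groups in \cite{CG,MM}. Sobolev inequalities follow by duality, an argument also used in \cite{BFP3}.

\subsection{The poles}
The complement of the Carnot--Carath\'eodory ball has a cusp at each pole, a feature already observed in \cite{CG}. The above construction extends a form except on a thin tube inside each cusp. Small $(2n-1)$-spheres link this tube. If $h\ne2n$, the tube can be filled at no cost. If $h=2n$, the periods of a primitive on these spheres define a function $g$ of the height. The best weighted estimate of $g$ gives \eqref{range}.

\section{Heisenberg groups and Rumin's complex}

\subsection{Notation}
Points of $\He$ are written $x=(z,t)\in\R^{2n}\times\R$, with
\[
(z,t)(z',t')=\Big(z+z',\,t+t'+\tfrac12\sum_{j=1}^n(z_jz'_{n+j}-z_{n+j}z'_j)\Big),\qquad \delta_s(z,t)=(sz,s^2t).
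\]
We put $r=|z|$ and $\theta=dt-\frac12\sum(z_jdz_{n+j}-z_{n+j}dz_j)$. The left-invariant fields $W_1,\dots,W_{2n+1}$ agree with the coordinate fields at the origin $e$, and $\nabla_H=(W_1,\dots,W_{2n})$. A monomial $W^I$ has order $|I|$ and homogeneous degree $\langle I\rangle$, in which $W_{2n+1}=\partial_t$ counts twice.

The Carnot--Carath\'eodory distance is denoted by $\dist$ and its balls by $B(x,s)$. One has $\dist(e,x)\approx|z|+|t|^{1/2}$. Forms are measured in the left-invariant frame and may have distributional coefficients. Constants implicit in $\lesssim$ and $\approx$ never depend on the forms, points or scales under consideration.

\subsection{Rumin's complex}
In the notation of \cite[Section 3]{BFP1}, put $\iota=\Pi_E|_{E_0}:E_0^\bullet\to\Omega^\bullet$ and $\Pi=\Pi_{E_0}\Pi_E:\Omega^\bullet\to E_0^\bullet$. Let $w_h=h$ if $h\le n$ and $w_h=h+1$ if $h>n$. We use the following properties \cite{R,BFP1}.
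\begin{itemize}
\item[(R1)] $\iota$ and $\Pi$ are differential operators which commute with pull-back by left translations and dilations. They satisfy $d\iota=\iota d_c$, $d_c\Pi=\Pi d$, $\Pi\iota=1$ and $\iota\Pi=1-dd_0^{-1}-d_0^{-1}d$, where $d_0^{-1}$ has order zero.
\item[(R2)] In components, $\delta_s^*\omega=s^{w_h}\omega\circ\delta_s$ for $\omega\in E_0^h$. Thus $\kappa_h=w_h-w_{h-1}$.
\item[(R3)] For Rumin forms of complementary degrees, $\alpha\wedge\beta=\iota\alpha\wedge\iota\beta$. This pairing is nondegenerate, and $d_c$ can be integrated by parts.
\item[(R4)] $E_0^{2n}$ consists of the vertical $2n$-forms, that is, the multiples of $\theta$. On them $\iota$ and $\Pi$ are the identity. On horizontal $2n$-forms, $\Pi$ is homogeneous of order one.
\end{itemize}

\subsection{Kernels and homotopies}
By \cite[Section 6]{BFP1}, there is a convolution operator $K$ such that $d_cK+Kd_c=1$ on compactly supported forms. On $h$-forms its kernel is smooth off $e$ and homogeneous of degree $\kappa_h-Q$. (In top degree the formula says that the kernel of $\Delta^{-1}$ is a fundamental solution. In degree $0$ it holds because $u-Kd_cu$ is constant and vanishes at infinity.)

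Multiply the kernel by $\chi\circ\delta_{1/R}$, where $\chi\in\mc D(B(e,1))$ equals $1$ near $e$, and call $T_R$ the resulting operator. As in \cite{BFP1},
\begin{equation}\label{TS}
1=d_cT_R+T_Rd_c+S_R,
\end{equation}
where $S_R$ is convolution with a smooth kernel supported in $B(e,R)$. By homogeneity, the $L^1$ norm of this kernel is independent of $R$.

\begin{theorem}[Baldi--Franchi--Pansu]\label{known}
Let $(h,p,q)$ be admissible and let $B$ be a ball. Every closed $\omega\in L^p(\He,E_0^h)$ supported in $B$ has a primitive $\phi$ on $B$ with $\|\phi\|_{L^q(B)}\lesssim\|\omega\|_{p}$.
\end{theorem}

If $\frac1p-\frac1q<\frac{\kappa_h}Q$, take $\phi=K\omega$ and use Young's inequality. In the case of equality, the statement follows from the interior Poincar\'e inequalities of \cite{BFP1} for $1<p,q<\infty$, of \cite[Theorem 1.2]{BFP2} for $p=1$, and of \cite[Theorem 1.8]{BFP3} for $q=\infty$.

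We also need a homotopy for ordinary forms on $\Sigma\times J$, where $\Sigma$ is a closed Riemannian manifold and $J$ is a bounded interval. Fix $b\in J$. Let $\Lambda\alpha$ be the integral of $\alpha$ along $J$ starting from $b$, plus the pull-back of $d^*\Delta^{-1}(\alpha|_{\Sigma\times\{b\}})$. Cartan's formula and Hodge theory give
\begin{equation}\label{product}
d\Lambda+\Lambda d=1-H,
\end{equation}
where $H\alpha$ is the pull-back of the harmonic part of $\alpha|_{\Sigma\times\{b\}}$. The operators $\Lambda$ and $H$ are bounded from $C^{j+1}$ to $C^j$ for all $j$.

\subsection{Duality}
Consider the following inequality, for $\beta\in C^\infty(D,E_0^{h-1})$ with $d_c\beta\in L^p$ and $\eta\in\mc D(D,E_0^{2n+1-h})$:
\begin{equation}\label{bilinear}
\Big|\int_D\beta\wedge d_c\eta\Big|\le C\,\|d_c\beta\|_{L^p(D)}\|d_c\eta\|_{L^{q'}(D)}.
\end{equation}

\begin{lemma}\label{duality}
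Let $D$ be a bounded open set.
\begin{itemize}
\item[i)] Each of Poincar\'e$_{p,q}(h)$ and Sobolev$_{q',p'}(2n+2-h)$ implies \eqref{bilinear}.
\item[ii)] If \eqref{bilinear} holds, then $(h,p,q)$ is admissible.
\item[iii)] Suppose that $D$ is an increasing union of open sets $D_j\Subset D$ on which Poincar\'e$_{p,q}(h)$ holds with a common constant. Then Sobolev$_{q',p'}(2n+2-h)$ holds on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The integral equals $\pm\int d_c\beta\wedge\eta$. So it does not change if $\beta$ is replaced by another primitive of $d_c\beta$, or if $\eta$ is replaced by another compactly supported primitive of $d_c\eta$. Apply H\"older's inequality.

ii) Assume $e\in D$. Take test forms $\beta,\eta$ near $e$ for which the integral is nonzero, and pull them back by $\delta_{1/s}$. The left side is unchanged and the right side is multiplied by $s^{Q/p-Q/q-\kappa_h}$. Letting $s\to0$ gives $\frac1p-\frac1q\le\frac{\kappa_h}Q$.

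For the two excluded triples, one of $\beta,\eta$ is a function $u$. The differential of the other can be any top degree test form of integral zero in a small ball. Then \eqref{bilinear} gives $\operatorname{osc}u\lesssim\|\nabla_Hu\|_Q$ for test functions in this ball. Smoothed truncations of $\log\log(1/\dist(e,\cdot))$ contradict this.

iii) Let $\omega=d_c\eta\in L^{q'}$, with $\eta$ compactly supported in $D_j$. Mollify $\eta$ by averaging left translates, and apply i) on $D_j$. In the limit,
\[
\Big|\int\beta\wedge\omega\Big|\le C\|d_c\beta\|_{L^p(D_j)}\|\omega\|_{q'}\qquad\text{for all }\beta\in\mc D(\He,E_0^{h-1}).
\]
If $p<\infty$, the Hahn--Banach theorem gives $\phi\in L^{p'}$, supported in $\overline{D_j}$, with $d_c\phi=\omega$ and $\|\phi\|_{p'}\lesssim\|\omega\|_{q'}$. If $p=\infty$, it gives such a $\phi$ with measure coefficients. By \eqref{TS}, $T_R\omega+S_R\phi$ is then a primitive with the same bound in $L^1$. Its support is compact in $D$ when $R$ is small.
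\end{proof}

Note that $(h,p,q)$ is admissible if and only if $(2n+2-h,q',p')$ is.

\section{Extension across the boundary}

\subsection{Averaged pull-backs}
Let $V\subset\He$ be open. Call a pair of smooth maps $\rho:V\to(0,\infty)$, $v:V\to\He=\R^{2n+1}$ \emph{tame} if, for all $I$,
\[
|W^I\rho|\le C_I\rho^{1-\langle I\rangle},\qquad|W^Iv|\le C_I\rho^{-\langle I\rangle}.
\]
Put $\Phi(x)=x\,\delta_{\rho(x)}v(x)$ and suppose that, for some $c>0$,
\begin{equation}\label{inside}
B(\Phi(x),2c\rho(x))\subset D\qquad\text{for all }x\in V.
\end{equation}
Fix $\psi\in\mc D(B(e,c))$ of integral $1$, and define
\[
F_y(x)=\Phi(x)\,\delta_{\rho(x)}y,\qquad Z(x)=B(\Phi(x),c\rho(x)),\qquad
P\omega=\Pi\int\psi(y)\,F_y^*(\iota\omega)\,dy.
\]

\begin{lemma}\label{average}
The operator $P$ maps distributional Rumin forms on $D$ to smooth Rumin forms on $V$, and commutes with $d_c$. For locally integrable $\omega$,
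\begin{equation}\label{kernel}
|W^IP\omega(x)|\le C_I'\,\rho(x)^{-\langle I\rangle-Q}\int_{Z(x)}|\omega|.
\end{equation}
The constants depend only on $\psi$ and on the tameness constants.
\end{lemma}

\begin{proof}
Substitute $x'=F_y(x)$, that is, $y=\delta_{1/\rho(x)}(\Phi(x)^{-1}x')$. The operator $\alpha\mapsto\int\psi(y)F_y^*\alpha\,dy$ then has kernel $\rho(x)^{-Q}\psi(y)M(x,y)$, where $M(x,y)$ is the matrix of $F_y^*$ at $x$. This kernel is smooth and, as a function of $x'$, compactly supported in $Z(x)$. So the operator extends to distributions, and it still commutes with $d$. By (R1), $P$ commutes with $d_c$. Its kernel is obtained by applying $\Pi$ in $x$ and the transpose of $\iota$ in $x'$.

If $x=e$ and $\rho(e)=1$, all derivatives of $\rho$ and $v$ at $e$ are controlled by tameness, and \eqref{kernel} follows. At a general point $x$, put $s=\rho(x)$ and $A(y)=x\,\delta_sy$. By (R1), $A^*P(A^*)^{-1}$ is the operator associated with the pair $(s^{-1}\rho\circ A,\ v\circ A)$, which has the same tameness constants. Apply the first case to $A^*\omega$. By (R2), the factor $s^{w_h}$ appears on both sides and cancels.
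\end{proof}

\subsection{An inward direction}
We treat two cases together. In both, $D=\{f<0\}$.
\begin{itemize}
\item[(a)] $D$ is a bounded smooth domain, $f$ is a smooth defining function which is constant near infinity, and $\ell=1$.
\item[(b)] $D=B(e,1)$, $f=\dist(e,\cdot)-1$ and $\ell=r$.
\end{itemize}
In case (b), $\dist(\cdot,D)=f^+$, because the distance is geodesic. It is classical (see \cite{M}) that $f$ is smooth with $|\nabla_Hf|=1$ where $r>0$, and that $\partial D$ is given by
\[
r=\frac{2\sin(\varphi/2)}\varphi,\qquad|t|=\frac{\varphi-\sin\varphi}{2\varphi^2},\qquad0\le\varphi\le2\pi.
\]
The poles are $x_\pm=(0,\pm t_0)$, where $t_0=1/(4\pi)$. We shall only discuss $x_+$. Everything done there is also done at $x_-$, by symmetry.

Put $\tau=t-t_0$. Near $x_+$, the parametrization shows that $\partial D$ is a graph $\tau=u(r)$, with $u$ smooth, $u(0)=0$ and $u'(0)=1/(2\pi)$. By homogeneity, $s=1+f$ solves $t=s^2(t_0+u(r/s))$. By the implicit function theorem, $f$ is a smooth function of $(r,\tau)$ near $(0,0)$, and
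\begin{equation}\label{pole}
f=2\pi\tau-r+O(r^2+\tau^2).
\end{equation}

Put $\xi(x,s)=(\nabla_Hf(x),\,s\,\partial_tf(x))\in\R^{2n+1}$. In both cases, near $\partial D$ and for $0<s\le\ell(x)$, we therefore have
\begin{equation}\label{hyp}
|\nabla^jf|\le C_j\ell^{1-j}\quad(j\ge1),\qquad|\xi(x,s)|\ge c_0\,s/\ell(x).
\end{equation}
Here $\nabla$ is the Euclidean derivative.

\begin{lemma}\label{inward}
There are $\lambda,c,s_0>0$ with the following property. For $x$ near $\partial D$ and $0<s<s_0\ell(x)$, the vector $v(x,s)=-\lambda\xi/|\xi|$ satisfies
$|W^I(s\partial_s)^jv|\le C_{I,j}s^{-\langle I\rangle}$, and
\[
B(x\,\delta_sv(x,s),2cs)\subset D\qquad\text{whenever }\dist(x,D)\le cs.
\]
\end{lemma}

\begin{proof}
We may assume $s\le\min(1,\ell/2)$. Clearly $|(s\partial_s)^j\xi|\le|\xi|$. For $I\ne0$, \eqref{hyp} gives
\[
|W^I(s\partial_s)^j\xi|\lesssim\ell^{-|I|}\lesssim|\xi|\,\ell^{1-|I|}s^{-1}\le|\xi|\,s^{-\langle I\rangle}.
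\]
The bounds on $v$ follow by the chain rule.

The map $y\mapsto x\,\delta_sy$ is affine. For $|y|\le1$ (Euclidean norm), Taylor's formula and \eqref{hyp} give
\[
|f(x\,\delta_sy)-f(x)-s\,\xi\cdot y|\le Cs^2|y|^2/\ell(x)\le C'\,s|\xi|\,|y|^2.
\]
Choose $\lambda\le\frac12$ with $C'\lambda\le\frac1{16}$. If $c$ is small and $\dist(x,D)\le cs$, there is $y$ with $|y|\le\lambda/8$ and $f(x\,\delta_sy)\le0$. Hence $f(x)\le\lambda s|\xi|/4$. For every $y$ with $|y-v|\le\lambda/4$, it follows that
\[
f(x\,\delta_sy)\le s|\xi|\big(\tfrac14\lambda-\tfrac34\lambda+4C'\lambda^2\big)<0.
\]
For small $c$, this set of $y$ contains $B(v,2c)$.
\end{proof}

\subsection{Extension to a collar}
Let $\rho$ be a smooth function on $\He\setminus\overline D$ with
\[
c^{-1}\dist(\cdot,D)\le\rho\lesssim\dist(\cdot,D),\qquad|W^I\rho|\le C_I\rho^{1-\langle I\rangle}.
\]
One obtains it by summing bump functions over a Whitney covering, weighted by a multiple of the radii. For small $\eps>0$, put
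\[
U=D\cup\{x:\dist(x,D)<\eps\,\ell(x)\}.
\]
By Lemma \ref{inward}, the pair $(\rho,v(\cdot,\rho))$ is tame on $U\setminus\overline D$ and satisfies \eqref{inside}. Let $P$ be the associated operator. Define $\mc E\omega=\omega$ on $D$ and $\mc E\omega=P\omega$ on $U\setminus\overline D$. Note that $\partial D$ has measure zero.

\begin{proposition}\label{collar}
For $1\le p\le\infty$, the operator $\mc E$ is bounded from $L^p(D,E_0^h)$ to $L^p(U,E_0^h)$. If $\omega$ is closed on $D$, then $\mc E\omega$ is closed on $U$.
\end{proposition}

\begin{proof}
If $x\notin\overline D$ and $x'\in Z(x)$, then
\[
c\rho(x)\le\dist(x',\He\setminus D)\le\dist(x,x')\lesssim\rho(x).
\]
So the kernel $\rho(x)^{-Q}1_{Z(x)}(x')$ has bounded integrals in each variable. Boundedness follows from \eqref{kernel} and Schur's test.

Let $\omega\in L^1$ be closed. It remains to show that $\mc E\omega$ is closed on a small neighbourhood $V\Subset U$ of a given point of $U\cap\partial D$. We approximate it there by smooth closed forms.

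Extend $\rho$ by $0$ on $\overline D$. Take a smooth nondecreasing function $\chi(s)\ge\max(1,s)$, equal to $1$ for $s\le\frac12$ and to $s$ for $s\ge2$. For small $\eta>0$, put
\[
\rho_\eta=\eta\,\chi(\rho/\eta),\qquad v_\eta=\zeta_\eta\,v(\cdot,\rho_\eta).
\]
Here $0\le\zeta_\eta\le1$ is a cut-off with $|W^I\zeta_\eta|\le C_I\eta^{-\langle I\rangle}$. It equals $1$ within distance $L\eta$ of $\He\setminus D$ and $0$ beyond distance $2L\eta$, where $L$ is a large constant.

These pairs are tame on $V$, uniformly in $\eta$. Where $\zeta_\eta=1$, condition \eqref{inside} holds by Lemma \ref{inward}. Elsewhere it holds because $\rho_\eta=\eta$ and $B(x,L\eta)\subset D$. Lemma \ref{average} gives smooth closed forms $P_\eta\omega$ on $V$.

On a compact subset of $V\setminus\overline D$, we have $P_\eta\omega=\mc E\omega$ for small $\eta$. On a compact subset of $V\cap D$, we have $F_y(x)=x\,\delta_\eta y$ for small $\eta$. These maps tend smoothly to the identity, so $P_\eta\omega\to\Pi\iota\omega=\omega$ in distributions on $V\cap D$.

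Finally, the Schur bound holds for $P_\eta$ uniformly. Indeed, for a given $x'$, the contributing points $x$ with $\eta\le\rho_\eta(x)\le2\eta$ lie in $B(x',C\eta)$, and the others have been treated above. Thus, for $s>0$,
\[
\int_{V\cap\{\dist(\cdot,\partial D)<s\}}|P_\eta\omega|\lesssim\int_{D\cap\{\dist(\cdot,\partial D)<C(s+\eta)\}}|\omega|,
\]
which tends to $0$ with $s+\eta$. Hence $P_\eta\omega\to\mc E\omega$ in distributions on all of $V$.
\end{proof}

\section{Poincar\'e and Sobolev inequalities on smooth domains}

\begin{proof}[Proof of Theorem \ref{extension} for smooth domains]
Choose $0<b_1<b_2$ so small that $f$ has no critical value in $[0,b_2]$ and $\{f\le b_2\}\subset U$. The shell $\{b_1<f<b_2\}$ is a product $\partial D\times J$.

Let $\omega$ be exact. The form $\alpha=\iota\mc E\omega$ is closed on $\{f<b_2\}$ and exact on $D$. The inclusion of $D$ in $\{f<b_2\}$ is a homotopy equivalence, so $\alpha$ is exact. On the shell, $\alpha$ is smooth, and all its derivatives are $O(\|\omega\|_1)$ by \eqref{kernel}. There $H\alpha=0$, and \eqref{product} gives $\alpha=d\Lambda\alpha$.

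Let $\chi$ be a cut-off on $J$, equal to $1$ near $b_1$ and to $0$ near $b_2$. Define $\tilde\omega$ to be $\mc E\omega$ on $\{f\le b_1\}$, $\Pi d(\chi\Lambda\alpha)$ on the shell, and $0$ elsewhere. This is a closed extension, and $\|\tilde\omega\|_p\lesssim\|\omega\|_p$.

The form $K\tilde\omega$ is a primitive. For $1<p<\infty$ its norm in $W^{\kappa_h,p}(D)$ is $O(\|\omega\|_p)$, because kernels of type $0$ are bounded on $L^p$ \cite[Proposition 1.9]{F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Admissibility is necessary by Lemma \ref{duality}, i) and ii). For admissible triples, Theorem \ref{known} applied to $\tilde\omega$ gives Poincar\'e's inequality.

For small $s>0$, the domains $\{f<-s\}$ satisfy \eqref{hyp} with the same constants, and the same shell serves for all of them. So they satisfy Poincar\'e's inequality with a common constant. Lemma \ref{duality}, iii) gives Sobolev's inequality.
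\end{proof}

\section{The Carnot--Carath\'eodory ball}

From now on $D=B(e,1)$. It is contractible, by dilations. Let $\sigma$ be the pull-back under $z\mapsto z/|z|$ of the normalized volume form of $S^{2n-1}$. It is closed, and $|\sigma|\approx r^{1-2n}$. Moreover
\begin{equation}\label{vertical}
dt\wedge\sigma=\theta\wedge\sigma,
\end{equation}
since the difference is a $2n$-form in $z$ annihilated by the radial vector field. Put
\[
a=w_{2n-1}=2n+1-\kappa_{2n},\qquad\nu_1=\frac{n+1}p-n-\frac12,\qquad\nu_2=\frac{2n+1}p-2n,
\]
and $\nu=\min(\nu_1,\nu_2)$. As $\nu_2-\nu_1=\frac12-\frac n{p'}$, condition \eqref{range} is equivalent to
\begin{equation}\label{range2}
\nu\le\frac{2n+1}q-a.
\end{equation}

\subsection{The obstruction}

\begin{proposition}\label{counter}
If \eqref{bilinear} holds on $D$ with $h=2n$, then \eqref{range2} holds and $(n,p,q)\ne(1,1,2)$.
\end{proposition}

\begin{proof}
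Take $\chi_1\in\mc D((1,4))$ equal to $1$ on $[2,3]$, and a smooth $\chi_2$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $s>0$, put
\[
\beta_s=\Pi\big(\chi_1(\tau/s)\,\chi_2(r/\sqrt s)\,\sigma\big).
\]
By \eqref{pole}, $r>s$ on the part of its support that lies in $D$. So $\beta_s$ is smooth on $D$.

Where $r<\sqrt s$, \eqref{vertical} and (R4) give $d_c\beta_s=s^{-1}\chi_1'(\tau/s)\,\theta\wedge\sigma$. Where $r\ge\sqrt s$, dilating about $x_+$ gives $|d_c\beta_s|\lesssim s^{-(2n+1)/2}$. In both regions $|d_c\beta_s|\lesssim s^{-1}r^{1-2n}$. Integrating over $s<\tau<4s$, $s<r<2\sqrt s$, we find
\begin{equation}\label{normbeta}
\|d_c\beta_s\|_{L^p(D)}\lesssim s^\nu,
\end{equation}
with an extra factor $\log(1/s)$ when $p=\frac{2n}{2n-1}$.

Next let $\Psi=\Pi(\chi_3(r,\tau)\,dr\wedge d\tau)$, where $\chi_3\in\mc D((1,2)\times(0,1))$. This is a closed Rumin $2$-form. By (R1) and (R3), $\int\Pi\sigma\wedge\Psi=\pm\int\chi_3$, which we normalize to $1$.

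Let $C_0s\le R\le\sqrt s/2$, with $C_0$ a large constant. Transport $\Psi$ by the dilation of ratio $R$ about $x_+$. Let $\Psi_R$ be the mean of $\lfloor s/R^2\rfloor$ vertical translates of the result, with disjoint supports in $\{R<r<2R,\ 2s<\tau<3s\}$. This set lies in $D$ by \eqref{pole}, and $\beta_s=\Pi\sigma$ on it. Since $w_2=Q-a$, we have $|\Psi_R|\lesssim s^{-1}R^{a-2n}$. As $\sigma$ is invariant under the maps used,
\[
\int\beta_s\wedge\Psi_R=1,\qquad\|\Psi_R\|_{q'}\lesssim s^{-1/q}R^{a-2n/q}.
\]

Since $H^2_c(D)=0$, we can write $\Psi_R=d_c\eta$ with $\eta$ a test form in $D$. Take $R=C_0s$. Then \eqref{bilinear} and \eqref{normbeta} give $1\lesssim s^{\nu+a-(2n+1)/q}\log(1/s)$. Letting $s\to0$ proves \eqref{range2}.

If $(n,p,q)=(1,1,2)$, then $\|d_c\beta_s\|_1\lesssim s^{1/2}$ and $\|\Psi_R\|_2\lesssim s^{-1/2}$ for every $R$. Take the mean of $\Psi_R$ over $N\approx\log(1/s)$ dyadic values of $R$. The supports are disjoint, so \eqref{bilinear} gives $1\lesssim N^{-1/2}$, a contradiction.
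\end{proof}

\subsection{Filling the cusps}
Let $\omega\in L^p(D,E_0^h)$ be closed, with $h\ge1$. Proposition \ref{collar} extends it to $U=\{f<\eps r\}$. Put $\alpha=\iota\mc E\omega$. Choose $\frac{2\pi}{1+\eps}<b_1<b_2<2\pi$, then a small $\tau_0>0$, and put
\[
\mc T=\{0<\tau<\tau_0,\ r<b_2\tau\},\qquad\mc A=\mc T\cap\{r>b_1\tau\}.
\]
By \eqref{pole}, $\dist(\cdot,D)\approx\tau$ on $\mc T$, the set $\mc A$ lies in $U$, and $U\cup\mc T\cup\{x_+\}$ is a neighbourhood of $x_+$.

Write $x_\tau=(0,t_0+\tau)$ and, for a large constant $C$,
\[
m(\tau)=\tau^{-Q}\int_{D\cap B(x_\tau,C\tau)}|\omega|.
\]
By \eqref{kernel}, $|W^I\mc E\omega|\lesssim\tau^{-\langle I\rangle}m(\tau)$ on $\mc A$. A point of height $\tau'$ belongs to $B(x_\tau,C\tau)$ only if $|\tau-\tau'|\lesssim\tau^2$. So Jensen's inequality and Fubini's theorem give
\begin{equation}\label{m}
\|m\|_{L^p(\mc T)}\approx\|\tau^{2n/p}m\|_{L^p(0,\tau_0)}\lesssim\|\omega\|_p.
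\end{equation}

In the coordinates $(y,\tau)$, where $y=z/\tau$, the set $\mc A$ is the product of the annulus $S^{2n-1}\times(b_1,b_2)$ with $(0,\tau_0)$. Apply the operators of \eqref{product} on the annulus, with $\tau$ as a parameter. That is, for $\alpha=\alpha'+d\tau\wedge\alpha''$, put
\[
\Lambda\alpha=\Lambda\alpha'-d\tau\wedge\Lambda\alpha'',\qquad H\alpha=H\alpha'+d\tau\wedge H\alpha''.
\]
These operators commute with $\partial_\tau$, so \eqref{product} remains true on $\mc A$.

The harmonic forms of the sphere are spanned by $1$ and $\sigma$. When $h=2n-1$, the coefficient of $\sigma$ in $H\alpha$ is the period of $\alpha$ on a sphere of constant $r$ and $\tau$. This period vanishes, because the sphere can be pushed radially, within $U$, into the contractible set $D$. Therefore
\[
\alpha=d\Lambda\alpha+b(\tau)\,d\tau+\gamma(\tau)\,d\tau\wedge\sigma\qquad\text{on }\mc A,
\]
where $b=0$ unless $h=1$, and $\gamma=0$ unless $h=2n$.

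Let $\chi=\chi(|y|)$ be a cut-off which vanishes near $[0,b_1]$ and equals $1$ near $b_2$. If $h=2n$, let $g$ be a primitive of $\gamma$, to be chosen later. Otherwise let $g=0$. On $\mc T$, define
\[
\alpha_1=d(\chi\Lambda\alpha)+b\,d\tau+\chi\gamma\,d\tau\wedge\sigma,\qquad\mu=g\,d\chi\wedge\sigma.
\]
The form $\tilde\alpha=\alpha_1+\mu=d(\chi\Lambda\alpha+\chi g\sigma)+b\,d\tau$ is smooth and closed on $\mc T$. It equals $\alpha$ near $|y|=b_2$. Put $\tilde\alpha=\alpha$ outside the two tubes. For small $\eps_1>0$, we obtain a closed form on $O\setminus\{x_\pm\}$, where $O=B(e,1+\eps_1)$.

To estimate $\alpha_1$ at height $s$, pull back by $(z',t')\mapsto x_s\,\delta_s(z',t')$. Then $\tau=s+s^2t'$ and $y=z'/(1+st')$, so the change of coordinates from $(z',t')$ to $(y,t')$ is smooth uniformly in $s$. Along $t'=0$, all derivatives of the pull-back of $\alpha$ are $O(s^{w_h}m(s))$. The same then holds for the pull-backs of $\Lambda\alpha$, $H\alpha$ and $\alpha_1$. Scaling back, we get
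\begin{equation}\label{alpha1}
|\Pi\alpha_1|\lesssim m(\tau)\qquad\text{on }\mc T.
\end{equation}
For $h=2n$, splitting $\alpha_1$ into its vertical and horizontal parts, we also get
\begin{equation}\label{alpha2}
|\alpha_1^{\rm vert}|\lesssim m(\tau),\qquad|\alpha_1^{\rm hor}|\lesssim\tau\,m(\tau),\qquad|\gamma(\tau)|\lesssim\tau^{2n-1}m(\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{extension} for the ball]
Here $h\ne2n$, so $\mu=0$. By \eqref{m} and \eqref{alpha1}, $\tilde\omega=\Pi\tilde\alpha$ is a closed extension of $\omega$ to $O\setminus\{x_\pm\}$, with $\|\tilde\omega\|_{L^p(O)}\lesssim\|\omega\|_p$.

We claim that $\tilde\omega$ is closed across $x_+$. Only the case $h<2n$ needs a proof. Let $\varphi$ be a Rumin test form of degree $2n-h\ge1$ supported near $x_+$, and let $\kappa$ be the order of $d_c$ on it. The Taylor polynomial of $\varphi$ at $x_+$ of homogeneous degree $<\kappa$ is closed, hence equal to some $d_c\eta$. Subtract $d_c(\zeta\eta)$ from $\varphi$, where $\zeta$ is a cut-off equal to $1$ near $x_+$. This does not change $d_c\varphi$, and now $\varphi$ vanishes to homogeneous order $\kappa$ at $x_+$.

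If $\zeta_s$ is a cut-off at scale $s$ around $x_+$, the forms $d_c(\zeta_s\varphi)$ are then uniformly bounded. Hence
\[
\int\tilde\omega\wedge d_c\varphi=\int\tilde\omega\wedge d_c(\zeta_s\varphi)\longrightarrow0\qquad\text{as }s\to0.
\]

So $\tilde\omega$ is closed, and therefore exact, on the ball $O$. Apply the smooth case of the theorem on a smooth domain $D'$ with $D\Subset D'\Subset O$.
\end{proof}

\subsection{The period function}
Now let $h=2n$. Let $\zeta$ be a test function supported near $x_+$ and equal to $1$ near $x_+$. The flux $\int\tilde\alpha\wedge d\zeta$ does not depend on $\zeta$. In the coordinates $(y,\tau)$, the form $d\chi\wedge\sigma$ is a top degree form in $y$ of integral $1$, and
\begin{equation}\label{fluxmu}
\int\mu\wedge d\zeta=\pm\int_{\R^{2n}}\Big(\int g\,\partial_\tau\zeta\,d\tau\Big)\,d\chi\wedge\sigma.
\end{equation}
Adding a constant to $g$ thus changes the flux by that constant, up to sign. \emph{We choose $g$ so that the flux vanishes.}

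\begin{lemma}\label{period}
There is $\tau_*>0$ such that, if $0\le\frac1p-\frac1q<\frac12$,
\[
\|\tau^{\nu-1/q}g\|_{L^q(0,\tau_*)}\lesssim\|\omega\|_p.
\]
\end{lemma}

\begin{proof}
Let $M=|\mc E\omega|$ on $U$ and $M=0$ elsewhere. We first show that, for small $s$,
\begin{equation}\label{gpoint}
|g(s)|\lesssim\int_{Y_s}\frac{M(x)\,dx}{s+\dist(x,x_s)},\qquad Y_s=\{C^{-1}\sqrt s\le\dist(\cdot,x_+)\le C\sqrt s\}.
\end{equation}
Let $\Theta$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $\zeta_0$ be a cut-off at scale comparable to $\sqrt s$ around $x_+$, equal to $1$ on a ball centred at $x_+$ that contains $\mc T\cap\{\tau\le2s\}$. We compute the flux with
\[
\zeta=\zeta_0\,\Theta\Big(\frac{\tau-s}{r^2+s^2}\Big).
\]
Then $d\zeta$ is supported in $Y_s$. Where the second factor varies, $|\tau-s|\le r^2+s^2$, and its horizontal gradient is $O(1/(r+s))$. Hence $|\nabla_H\zeta|\lesssim(s+\dist(\cdot,x_s))^{-1}$. Outside $\mc T$ the form $\tilde\alpha=\mc E\omega$ is vertical, so its contribution to the flux is bounded by the right side of \eqref{gpoint}.

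Inside $\mc T$, $d\zeta$ is supported where $|\tau-s|\lesssim s^2$, a set of volume $O(s^Q)$. There $|\nabla_H\zeta|\lesssim s^{-1}$, and the derivatives of $\zeta$ in $\tau$, at fixed $z$ or at fixed $y$, are $O(s^{-2})$. Let $m^*$ be the supremum of $m$ over this range of $\tau$. By \eqref{alpha2}, the contribution of $\alpha_1$ is $O(s^{2n+1}m^*)$, and $|g(\tau)-g(s)|\lesssim s^{2n+1}m^*$. By \eqref{fluxmu}, the contribution of $\mu$ is $\pm g(s)+O(s^{2n+1}m^*)$. Finally $s^{2n+1}m^*\lesssim s^{-1}\int_{B(x_s,C's)}M$, and this ball lies in $Y_s$. Since the flux vanishes, \eqref{gpoint} follows.

\smallskip
\emph{The estimate with $\nu_1$.} A point belongs to $B(x_s,R)$ for a set of $s$ of measure $O(R^2)$. By H\"older's inequality and Fubini's theorem, since $q\ge p$,
\[
\Big\|\int_{B(x_s,R)}|F|\Big\|_{L^q(ds)}\lesssim R^{Q/p'+2/q}\|F\|_p\qquad\text{for }F\in L^p(\He).
\]
Let $s_j=2^{-j}\tau_*$, $I_j=[s_{j+1},s_j]$ and $Y^j=\bigcup_{s\in I_j}Y_s$. For $s\in I_j$, the kernel in \eqref{gpoint} is $O(\sum R^{-1}1_{B(x_s,R)})$, the sum being over dyadic $R\lesssim\sqrt{s_j}$. Our assumption gives $Q/p'+2/q>1$, so the largest $R$ dominates:
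\[
\|g\|_{L^q(I_j)}\lesssim s_j^{(Q/p'+2/q-1)/2}\|M\|_{L^p(Y^j)}=s_j^{1/q-\nu_1}\|M\|_{L^p(Y^j)}.
\]
The sets $Y^j$ have bounded overlap and $\ell^p\subset\ell^q$. Hence $\|\tau^{\nu_1-1/q}g\|_q\lesssim\|\omega\|_p$.

\smallskip
\emph{The estimate with $\nu_2$.} It is needed only if $\nu_2<\nu_1$, that is, $p'<2n$. Then $\nu_1=\frac12-\frac{n+1}{p'}<0$. By \eqref{alpha2}, \eqref{m} and H\"older's inequality,
\[
\int_{I_j}|\gamma|\le s_j^{-\nu_2}e_j,\qquad\text{with }\|(e_j)\|_{\ell^p}\lesssim\|\omega\|_p.
\]
So $g$ has a limit at $0$. This limit is $0$, by the estimate with $\nu_1$. Therefore
\[
s_j^{\nu_2}\sup_{I_j}|g|\le\sum_{i\ge j}2^{(i-j)\nu_2}e_i.
\]
As $\nu_2<0$, the right side has norm $O(\|\omega\|_p)$ in $\ell^p$, and hence in $\ell^q$.
\end{proof}

\begin{lemma}\label{potential}
For $x\in D$, let $G(x)=\int_0^{\tau_*}|g(s)|\,\dist(x,x_s)^{-a-2}\,ds$. Then
\[
\|G\|_{L^q(D)}\lesssim
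\begin{cases}
\|s^{2n/q-a}g\|_{L^q(0,\tau_*)}&\text{if }aq>2n,\\
\|g\|_{L^q(0,\tau_*)}&\text{if }aq<2n.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $R_s(x)=\dist(x,x_s)\approx r+|\tau-s|^{1/2}$. On $D$ we have $s\lesssim R_s\lesssim1$. For every $\eta>0$, $\int R_s^{-2-\eta}ds\lesssim r^{-\eta}$.

Let $q<\infty$ and choose $\eta$ with $\eta(q-1)<2n$. H\"older's inequality for the measure $R_s^{-2-\eta}ds$ gives
\[
G^q\lesssim r^{-\eta(q-1)}\int|g(s)|^qR_s^{\eta(q-1)-aq-2}\,ds.
\]
The integral of $r^{-\eta(q-1)}R_s^{\eta(q-1)-aq-2}$ over $\{x:R\le R_s(x)\le2R\}$ is $O(R^{2n-aq})$. Summing over dyadic $R$ with $s\lesssim R\lesssim1$ proves both bounds.

Let $q=\infty$ and $|g(s)|\le s^a$. The values of $s$ with $|\tau-s|\ge s/2$ contribute $O(\int_0^{\tau_*}s^{a/2-1}ds)=O(1)$. For the other values, $s<2\tau\lesssim r$, because $x\in D$. They contribute $O(r^a\int R_s^{-a-2}ds)=O(1)$.
\end{proof}

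\subsection{The exceptional degree}

\begin{proposition}\label{sufficient}
If \eqref{range} holds and $(n,p,q)\ne(1,1,2)$, then Poincar\'e$_{p,q}(2n)$ holds on $D$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_{2n}$. Since $D$ is bounded, we may increase $q$. If $n=p=1$, we take $1<q<2$. Otherwise we take the largest $q\le\infty$ allowed by \eqref{range}; then $q\ge p$ and $aq>2n$. In all cases
\begin{equation}\label{sub}
0\le\frac1p-\frac1q<\frac\kappa Q\le\frac12.
\end{equation}
Indeed, the right side of \eqref{range} is at most $\frac12$ if $n\ge2$, and it is less than $\frac32$ if $n=1<p$.

Lemmas \ref{period} and \ref{potential}, together with \eqref{range2}, give
\begin{equation}\label{G}
\|G\|_{L^q(D)}\lesssim\|\omega\|_p.
\end{equation}
When $n=p=1$, we use here the second bound of Lemma \ref{potential} and $\nu-\frac1q=\frac12-\frac1q<0$.

Decrease $\eps_1$ so that $\tau<\tau_*$ on $O\cap\mc T$. We have $|\mu|\lesssim|g(\tau)|\tau^{-2n}$, and $\|g\|_1\lesssim\|\omega\|_1$ by Lemma \ref{period} with both exponents equal to $1$. With \eqref{m} and \eqref{alpha2}, this gives $\|\tilde\alpha\|_{L^1(O)}\lesssim\|\omega\|_1$.

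The form $\tilde\alpha$ is closed across the poles. To see this, let $\varphi$ be a test function near $x_+$. Since the flux vanishes, we may assume $\varphi(x_+)=0$. If $\zeta_s$ is a cut-off at Euclidean scale $s$ around $x_+$, then $d(\zeta_s\varphi)$ is uniformly bounded, and $\int\tilde\alpha\wedge d\varphi=\int\tilde\alpha\wedge d(\zeta_s\varphi)\to0$.

Thus $\Pi\tilde\alpha$ is a closed distributional Rumin form on $O$, equal to $\omega$ on $D$. Fix $R=\eps_1/2$. By \eqref{TS},
\[
\omega=d_cT_R\Pi\tilde\alpha+S_R\Pi\tilde\alpha\qquad\text{on }D.
\]
On the ball $B(e,1+R)$, the last term is closed, hence exact, and it is bounded by $C\|\omega\|_1$. Apply Theorem \ref{smooth} on a smooth domain between $\overline D$ and this ball. It provides a primitive of that term with the same bound.

It remains to estimate $T_R\Pi\tilde\alpha$ on $D$. By (R4), the kernel of $T_R\Pi$ is $O(\dist^{\kappa-Q})$ on vertical forms. On horizontal forms, off the diagonal, it is $O(\dist^{\kappa-1-Q})=O(\dist^{-a-2})$. The form $\tilde\alpha$ is vertical outside the tubes. If $x\in D$ and $x'\in\mc T$ has height $s$, then $\dist(x,x')\gtrsim s$, and hence also $\dist(x,x')\gtrsim\dist(x,x_s)$. By \eqref{alpha2} and the bound on $\mu$, it follows that
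\[
|T_R\Pi\tilde\alpha(x)|\lesssim\int_O\frac{(1_U|\mc E\omega|+1_{\mc T}\,m)(x')}{\dist(x,x')^{Q-\kappa}}\,dx'+G(x),
\]
plus the corresponding terms for $x_-$. The integral has $L^q(D)$ norm $O(\|\omega\|_p)$, by Young's inequality, \eqref{sub} and \eqref{m}. So does $G$, by \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cc}]
In i), Poincar\'e's inequality follows from Theorems \ref{extension} and \ref{known}. In ii), it is Proposition \ref{sufficient}. By dilation, these inequalities hold on $B(e,s)$, $\frac12\le s<1$, with a common constant. So Lemma \ref{duality}, iii) gives the dual Sobolev inequalities.

Outside the stated ranges, \eqref{bilinear} fails, by Lemma \ref{duality}, ii) and Proposition \ref{counter}. By Lemma \ref{duality}, i), both Poincar\'e's inequality and the dual Sobolev inequality then fail. The last sentence of ii) follows from \eqref{sub}.
\end{proof}

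\end{document}
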